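\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
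\DeclareMathOperator{\End}{End}

\title{The Gray tensor product of $(\infty,n)$-categories is determined by dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le n\le\omega$. We prove that a monoidal biclosed structure on the $\infty$-category of $(\infty,n)$-categories is the Gray tensor product, up to reversing the cells in some dimensions, as soon as the $k$-th tensor power of the arrow category is $k$-dimensional for each $k\le n$. The identification is unique. Neither the shapes of the cubes nor any coherence data have to be prescribed. In contrast, we construct continuum many inequivalent monoidal biclosed structures on $(\infty,\infty)$-categories for which dimension is only subadditive.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Gray tensor product $\otimes$ \cite{Gray} is the monoidal structure whose internal homs consist of lax and oplax transformations. Its most visible feature is that it adds dimensions. In this paper we show that this feature characterizes it. Write $I=[1]$ for the arrow category and $\Cat_n$ for the $\infty$-category of $(\infty,n)$-categories, where $1\le n\le\omega$. Let $\boxtimes$ be any monoidal biclosed structure on $\Cat_n$ such that
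\begin{equation}\label{eq:dim}\tag{$*$}
\dim I^{\boxtimes k}=k\qquad\text{for every integer $k$ with $1\le k\le n$.}
\end{equation}
We prove (\cref{thm:main}) that $\boxtimes$ is obtained from $\otimes$ by reversing the cells in a uniquely determined set of dimensions $\ge2$, and that the identification is unique up to contractible choice. Thus the space of monoidal biclosed structures satisfying \eqref{eq:dim} is discrete, with $2^{n-1}$ points when $n$ is finite. We also prove (\cref{thm:others}) that there are many other monoidal biclosed structures. For $n=\omega$ we find continuum many, no two of which are equivalent.

Here is what was known. For strict $\omega$-categories, the Gray tensor product can be constructed from cubes \cite{ABS} or from chain complexes \cite{Steiner,AM}. Weak versions exist in the complicial \cite{Verity} and comical \cite{CKM} models, among others. Campion and Maehara \cite{CM} gave a model-independent characterization for $n=2$, and Campion \cite{Campion:Gray} extended it to all $n$. It says that $\otimes$ is determined by its restriction to the monoidal category of Gray cubes $I^{\otimes k}$. This takes as input all the cubes, all the functors between them, and the tensor product of those functors. The authors of \cite{CM} point out that such a condition can be hard to verify, and Campion asks in \cite{Campion:Gray} for a characterization with fewer combinatorial prerequisites.

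More recently, Loubaton and Ruit \cite{LR} collected the comparisons between the various constructions in dimension $2$, and showed that the resulting bifunctor has no nontrivial endomorphisms. Gepner and Heine \cite{GH} described the image of the cubical nerve. Keidar and Neuhauser \cite{KN} gave a new construction of $\otimes$ from lax grids, which they identify by means of Campion's theorem. All of this work starts from the combinatorics of lax cubes or of similar shapes. In applications, on the other hand, the Gray tensor product is often chosen because one needs some monoidal structure which adds dimensions; see the introduction of \cite{Masuda}. Our theorem says that there is no other choice. The lax cubes are part of its conclusion, and its hypothesis is a list of numerical conditions.

We do not classify all monoidal biclosed structures on $\Cat_n$, and we do not claim that the examples in this paper exhaust them. We do describe what happens if one assumes only $\dim I^{\boxtimes k}\le k$ (\cref{cor:partial}).

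The proof concentrates on the single functor $L=-\boxtimes I$. As in the work of Foltz, Lair and Kelly \cite{FLK} and of Bourke and Gurski \cite{BG}, biclosedness makes $L$ a cocategory object. Associativity gives it connections in the sense of cubical theory \cite{ABS}. We call a functor with this structure a \emph{cylinder}. The main idea is that any cylinder $L$ on $\Cat_n$ induces a cylinder $\Omega L$ on $\Cat_{n-1}$, which records its effect on hom-categories. Iterating and evaluating at the point gives bipointed categories $K_0,K_1,\dots$. The connections force $K_k$ to be a point or an arrow as soon as it is $1$-dimensional (\cref{thm:trichotomy}). Under \eqref{eq:dim} every $K_k$ is an arrow, and its direction is a sign. We then recover, for our unknown $L$, the formula for the Gray cylinder of a suspension \cite{AM,Loubaton}, so the signs determine $L$ on globes. A rigidity theorem (\cref{thm:rigid}) passes from globes to the whole functor $L$, and from $L$ to the monoidal category of cubes. The last step is the Day convolution argument of \cite{CM}.

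\cref{sec:background} fixes conventions and states the results we quote. \cref{sec:cylinders} studies cylinders, and \cref{sec:rigidity} proves the rigidity theorem. These are combined in \cref{sec:unique} to prove uniqueness. \cref{sec:others} constructs the other tensor products.

\section{Background}\label{sec:background}

After setting up notation in \cref{subsec:notation}, we list in \cref{subsec:ncat} the facts about $(\infty,n)$-categories that we use and prove two elementary lemmas. \cref{subsec:steiner} concerns Steiner's theory and the Gray tensor product.

\subsection{Notation}\label{subsec:notation}

By an $\infty$-category we mean an $(\infty,1)$-category, as in \cite{HTT,HA}. We write $\Map$ for mapping spaces and $\Nat$ for spaces of natural transformations. Monoidal functors are strong. A monoidal structure on a presentable $\infty$-category is biclosed if and only if it is cocontinuous in each variable. We write $\End(\Cat_n)$ for the $\infty$-category of cocontinuous endofunctors of $\Cat_n$, which is monoidal under composition. The index of $\Cat_n$, $\Theta_n$ or $\GG_n$ may be $\omega$, and $\omega-k=\omega$. Dimensions of cells are always finite.

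\subsection{$(\infty,n)$-categories}\label{subsec:ncat}

We regard $\Cat_n$ as the localization of $\Psh(\Theta_n)$ at the spine inclusions and the completeness maps \cite{Rezk}. For $n=\omega$ this is the version with inductive equivalences. We use the following standard facts; see \cite{Rezk,GHaug,Campion:pasting} and, for the factorization in (C5), \cite{Berger}.

\begin{enumerate}[label=(C\arabic*)]
\item For $n\ge1$, an object $C\in\Cat_n$ has homs $C(x,y)\in\Cat_{n-1}$. The space of maps $[r;\theta_1,\dots,\theta_r]\to C$ with vertices $x_0,\dots,x_r$ is $\prod_i\Map(\theta_i,C(x_{i-1},x_i))$. Fully faithful, essentially surjective functors are equivalences. Every object of a colimit comes from a term of the diagram.
\item The suspension $\Sigma X$ has objects $0,1$ and homs $\Sigma X(0,1)=X$, $\Sigma X(1,0)=\emptyset$, $\Sigma X(i,i)=[0]$. Put $\partial I=\{0,1\}$. The functor $\Sigma\colon\Cat_{n-1}\to(\Cat_n)_{\partial I/}$ is fully faithful and left adjoint to the hom functor. The pushout $\Sigma X\vee\Sigma Y$, which identifies $1\in\Sigma X$ with $0\in\Sigma Y$, is the evident category with three objects and nontrivial homs $X$, $Y$ and $X\times Y$.
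\item The globes $D_k=\Sigma^k[0]$, $k\le n$, generate $\Cat_n$ under colimits. We put $\partial D_k=\Sigma^k\emptyset$. The degeneracy $D_k\to D_{k-1}$ is an epimorphism, and a $k$-cell factors through it if and only if it is invertible.
\item For $m\le n$, the full subcategory $\Cat_m\subseteq\Cat_n$ is closed under colimits and retracts, and its inclusion has a left adjoint $\tau_m$. For $m\ge1$, the unit $C\to\tau_mC$ is essentially surjective and $(\tau_mC)(x,y)\simeq\tau_{m-1}(C(x,y))$.
\item Every map in $\Theta_n$ is uniquely an active map followed by an inert map. The globes and the inert maps between them form the direct category $\GG_n$. Each $\theta\in\Theta_n$ is the colimit in $\Cat_n$ of the globes mapping inertly to it; we call these cells its \emph{generators}. There is an active map $D_p\to\theta$ exactly when $\dim\theta\le p$, and it picks out the total composite of $\theta$.
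\end{enumerate}

Here $\dim C$ is the least $m$ with $C\in\Cat_m$. We write $|C|=\tau_0C$. For a set $J$ of positive integers $\le n$, the \emph{duality} $(-)^J$ is the autoequivalence of $\Cat_n$ which reverses the $j$-cells for $j\in J$.

\begin{lem}\label{lem:fibre-colim}
For $n\ge1$ and $i\in[r]$, the functor $(\Cat_n)_{/[r]}\to\Cat_n$ which takes the fibre over $i$ is cocontinuous.
\end{lem}
\begin{proof}
Taking the fibre is cocontinuous on presheaves and preserves local objects. It sends a spine inclusion over $[r]$ to a spine inclusion or to $\id_\emptyset$. It sends a completeness map over $[r]$ to itself, to $\id_{[0]}$ or to $\id_\emptyset$. So it also preserves local equivalences.
\end{proof}

\begin{lem}\label{lem:square}
Let $C\to I\times I$ have contractible fibres over the four objects. Write $A,A'$ for the homs $C(00,10),C(10,11)$, and $B,B'$ for the homs $C(00,01),C(01,11)$. Then $C$ is the colimit of
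\[
\Sigma A\vee\Sigma A'\longleftarrow\Sigma(A\times A')\longrightarrow\Sigma\bigl(C(00,11)\bigr)\longleftarrow\Sigma(B\times B')\longrightarrow\Sigma B\vee\Sigma B',
\]
where the inner maps are given by composition.
\end{lem}
\begin{proof}
This already holds in presheaves. Evaluate at $[r;\theta_1,\dots,\theta_r]$ and consider the summand with vertices $x_0\le\dots\le x_r$ in $I\times I$. If some $x_i$ is $10$, then only the first term contributes. It agrees with $C$ by (C1), since no pair $(x_{j-1},x_j)$ is $(00,11)$. The case where some $x_i$ is $01$ is the same. In the remaining case the two outer maps are equivalences on the summand, and the middle term agrees with $C$.
\end{proof}

\subsection{Steiner complexes and the Gray tensor product}\label{subsec:steiner}

We recall the following from \cite{Steiner} and \cite{AM}. An \emph{augmented directed complex} $Q$ is a chain complex in degrees $\ge0$, with an augmentation $e\colon Q_0\to\ints$ and a submonoid of chains $z\ge0$ in each degree. It gives a strict $\omega$-category $\nu Q$. The cells of $\nu Q$ are the tables $(x_i^-,x_i^+)_{i\ge0}$ of chains $x_i^\pm\ge0$ of degree $i$, almost all zero, with $e(x_0^\pm)=1$ and $dx_{i+1}^\pm=x_i^+-x_i^-$. An $r$-cell has a \emph{top chain} $x_r=x_r^-=x_r^+$, and composition of $r$-cells adds top chains. The functor $\nu$ has a left adjoint $\lambda$.

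We call $P=\nu Q$ \emph{strong Steiner} if $Q$ has a finite, unital, strongly loop-free basis. Then $\lambda P=Q$. Each basis element is the top chain of a distinguished cell, its \emph{atom}, and the atoms generate $P$ under composition. The objects $\theta\in\Theta$ are strong Steiner, with the generators as atoms, and so are the $\partial D_k$. Strong Steiner $\omega$-categories are gaunt, so they form a full subcategory of $\Cat_\omega$. They are closed under the tensor product of complexes, with $d(a\otimes b)=da\otimes b+(-1)^{|a|}a\otimes db$.

\begin{thm}[Campion]\label{thm:campion}
There is a monoidal biclosed structure $\otimes$ on each $\Cat_n$, and the following hold.
\begin{enumerate}
\item The inclusion of strong Steiner $\omega$-categories into $\Cat_\omega$ is monoidal, and so is $\tau_n\colon\Cat_\omega\to\Cat_n$ \cite{Campion:Gray}.
\item In $\Cat_\omega$, the object $D_p\otimes D_q$ is obtained from $(\partial D_p\otimes D_q)\sqcup_{\partial D_p\otimes\partial D_q}(D_p\otimes\partial D_q)$ by a pushout of $\partial D_{p+q}\to D_{p+q}$, which attaches the top atom \cite[Theorems B and C]{Campion:pasting}.
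\item Each $\theta\in\Theta$ is a retract of some $I^{\otimes k}\in\Cat_\omega$ \cite{Campion:cubes}. Consequently the full subcategory $\square_n\subseteq\Cat_n$ on the objects $\tau_n(I^{\otimes k})$ is dense.
\end{enumerate}
\end{thm}

For a $p$-cell $a$ of $A$ and a $q$-cell $b$ of $B$, we write $a\otimes b$ for the image of the top atom under $D_p\otimes D_q\to A\otimes B$. If $A$ and $B$ are strong Steiner, its table is \cite[Example 3.10]{Steiner}
\begin{equation}\label{eq:table}
(a\otimes b)_k^\alpha=\sum_i a_i^\alpha\otimes b_{k-i}^{(-1)^i\alpha}.
\end{equation}

\begin{lem}\label{lem:steiner}
Let $P$ be strong Steiner.
\begin{enumerate}
\item If $z\ge0$ is a chain of positive degree in $\lambda P$ and $dz=0$, then $z=0$.
\item Let $1\le n<\omega$. The map $P\to\tau_nP$ is an equivalence on spaces of $r$-cells for $r<n$. If $x,y$ are parallel $(n-1)$-cells, the space of $n$-cells $x\to y$ in $\tau_nP$ is $|P(x,y)|$, where $P(x,y)$ is the iterated hom.
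\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that a basis element $a$ occurs in $z$. By unitality some basis element $u$ has positive coefficient in $da$. So $u$ has negative coefficient in $da'$ for some $a'$ occurring in $z$. Then $a<u<a'$ in the partial order witnessing strong loop-freeness. This is impossible if $a$ is maximal in $z$.

(2) Let $H$ be $P$ or one of its iterated homs. By (1), $H(x,x)=[0]$ for every object $x$, and two distinct objects never have $1$-cells in both directions. By (C4), $\tau_mH$ therefore has the same space of objects as $H$ for $m\ge1$. The claim follows by applying (C4) repeatedly.
\end{proof}

\section{Cylinders}\label{sec:cylinders}

This section isolates the structure carried by the functor $-\boxtimes I$. Its main result is \cref{thm:trichotomy}, whose proof takes up the first part of the section. We then use it to attach a sequence of signs to a monoidal structure (\cref{prop:signs}), and show that these signs determine $-\boxtimes I$ on globes (\cref{prop:globes}).

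Let $\calE_m=\End(\Cat_m)_{/\id}$. We write $p\colon L\to\id$ for the structure map of an object. Composition makes $\calE_m$ monoidal, and the unit $\id$ is terminal.

\begin{definition}
A \emph{cylinder} on $\Cat_m$ is a cocontinuous functor $\Cat_1\to\calE_m$, $B\mapsto L_B$, with $L_{[0]}\simeq\id$ and the following property. Write $L=L_I$, and let $e_0,e_1\colon\id\to L$ be the \emph{ends}, induced by the objects of $I$. We require that there exist \emph{connections} $\Gamma_0,\Gamma_1\colon LL\to L$ in $\calE_m$ with
\[
\Gamma_j\circ e_iL\;\simeq\;\Gamma_j\circ Le_i\;\simeq\;
\begin{cases}\id_L,& i\ne j,\\ e_jp,& i=j.\end{cases}
\]
We refer to the cylinder simply as $L$. Its \emph{interval} is $K=L[0]$, with the objects $0,1$ given by the ends. We call $L$ \emph{directed of sign $+$} if $(K,0,1)\simeq(I,0,1)$, and \emph{directed of sign $-$} if $(K,0,1)\simeq(I,1,0)$.
\end{definition}

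Precomposing with $B\mapsto B^\op$ gives the \emph{reverse} cylinder, in which the two ends are interchanged.

\begin{thm}\label{thm:trichotomy}
Let $L$ be a cylinder on $\Cat_m$, $0\le m\le\omega$, whose interval $K$ has dimension at most $1$. Then either $K\simeq[0]$ or $L$ is directed.
\end{thm}

First we explain where cylinders come from.

\begin{lem}\label{lem:unit}
For any monoidal biclosed structure $\boxtimes$ on $\Cat_n$, $n\ge1$, the unit is $[0]$, and $L_B=-\boxtimes B$ is a directed cylinder of sign $+$.
\end{lem}
\begin{proof}
A natural endomorphism of the identity of $\Cat_n$ is the identity on each globe. Indeed, by induction and naturality it fixes the source and target of the top cell of $D_k$, and so it fixes that cell. By (C3) it is therefore an equivalence. The unit $U$ is nonempty, since $-\boxtimes\emptyset$ is constant. Choose a constant map $u\colon U\to[0]\to U$. Then $-\boxtimes u$ is an endomorphism of the identity whose component at $U$ is equivalent to $u$. So $u$ is an equivalence, and $U\simeq[0]$.

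The action of $\Cat_n$ on itself is a cocontinuous functor $B\mapsto-\boxtimes B$ to $\End(\Cat_n)$, which is monoidal after reversing the order of composition. It lifts to $\calE_n$ because the unit is terminal. The two projections give a map $I\boxtimes I\to I\times I$, which restricts to the standard inclusion on each of $I\boxtimes\{i\}$ and $\{i\}\boxtimes I$. Composing it with $\min,\max\colon I\times I\to I$ gives $\Gamma_0$ and $\Gamma_1$.
\end{proof}

\begin{lem}\label{lem:fibres}
Let $a,m\ge1$, and let $F\colon\Cat_a\to\Cat_m$ be a cocontinuous functor with maps $F[r]\to[r]$ natural in $[r]\in\Delta$. For $X\in\Cat_{a-1}$ and $i\in\{0,1\}$, the map $F(i)\colon F[0]\to F(\Sigma X)$ identifies $F[0]$ with the fibre $F(\Sigma X)_i$ of $F(\Sigma X)\to F(I)\to I$.
\end{lem}
\begin{proof}
We treat $i=0$; the other case is symmetric. Let $w\colon\Sigma X\to I\vee\Sigma X$ be the inclusion of the full subcategory on the first and last objects. It has a retraction $s$ which is constant at $0$ on $I$. The object $F(I\vee\Sigma X)=F(I)\sqcup_{F[0]}F(\Sigma X)$ lies over $[2]$, and the terms $F[0]$ and $F(\Sigma X)$ lie over $\{1,2\}$. By \cref{lem:fibre-colim}, its fibre over $0$ is $F(I)_0$. So the restriction of $F(w)$ to $F(\Sigma X)_0$ factors through $F(I)$, and the restriction of $\id=F(s)F(w)$ factors through $F(0)$. As the inclusion of the fibre is a monomorphism, this shows that $F[0]\to F(\Sigma X)_0$ has a section. It also has a retraction, induced by $\Sigma X\to[0]$.
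\end{proof}

We can now define the operation $\Omega$. Let $m\ge1$ and $L\in\calE_m$. For a bipointed object $C$ put
\[
L^\partial C=LC\sqcup_{L(\partial I)}\partial I .
\]
This is a cocontinuous endofunctor of $(\Cat_m)_{\partial I/}$ with a map to the identity. It depends cocontinuously on $L$, and $\id^\partial=\id$. Since $L$ preserves pushouts, we have $(LM)^\partial\simeq L^\partial M^\partial$ naturally in $L$ and $M$, and this is the evident identification when $L$ or $M$ is $\id$. By \cref{lem:fibre-colim,lem:fibres}, both fibres of $L^\partial\Sigma X\to\Sigma X\to I$ are contractible, so $L^\partial\Sigma X$ is a suspension. In view of (C2), the formula
\[
\Sigma\bigl(\Omega L(X)\bigr)=L^\partial\Sigma X
\]
defines a cocontinuous functor $\Omega\colon\calE_m\to\calE_{m-1}$ which respects the unit and composition. In particular it preserves connections. Hence \emph{$\Omega$ takes cylinders on $\Cat_m$ to cylinders on $\Cat_{m-1}$}.

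\begin{lem}\label{lem:formula}
Let $L$ be a cylinder on $\Cat_m$, $m\ge1$, whose interval is $(\Sigma Z,0,1)$ for some $Z$. Then $L(\Sigma X)\to\Sigma X\times K\to I\times I$ has contractible fibres. Its edges are the two ends $\Sigma X$ and the two copies $L\{0\},L\{1\}$ of $K$. Let $W(X)$ be its hom from $00$ to $11$, and let $\alpha_j\colon X\times Z\to W(X)$ be composition along the path that contains the end $e_j$. Then, naturally in $X$,
\[
\Omega L(X)\simeq X\sqcup_{X\times Z}W(X)\sqcup_{X\times Z}X,
\]
where the two copies of $X$ are the ends of $\Omega L$.
\end{lem}
\begin{proof}
The object $L_{[r]}[0]=K\vee\dots\vee K$ maps to $[r]$. This map is natural in $[r]$, because functors into a poset are determined by their effect on objects. So \cref{lem:fibres} applies to $B\mapsto L_B(\Sigma X)$, and it identifies the fibres of $L(\Sigma X)$ over the second factor of $I\times I$. Applied to $L$ itself, it identifies the fibres over the first factor. This gives the edges and the vertices. By \cref{lem:square},
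\begin{equation}\label{eq:general}
L(\Sigma X)\simeq(\Sigma X\vee K)\sqcup_{\Sigma(X\times Z)}\Sigma W(X)\sqcup_{\Sigma(X\times Z)}(K\vee\Sigma X).
\end{equation}
Collapsing each copy of $K$ to a point gives the formula for $\Omega L(X)$.
\end{proof}

\begin{lem}\label{lem:connected}
The interval $K$ of any cylinder has $|K|$ connected and $H^1(|K|;\ints)=0$. Moreover, for a space $X$ the two ends $X\to|LX|$ are homotopic.
\end{lem}
\begin{proof}
The functor $\Cat_1\to\Spaces$, $B\mapsto|L_B[0]|$, has a right adjoint $R$. The $\infty$-category $R(S^1)$ is an abelian group object up to homotopy. We claim that each of its arrows $f\colon x\to y$ is invertible. The arrow $f+(-f)$ is invertible, and it factors both as $(f+\id_{-y})\circ(\id_x+(-f))$ and as $(\id_y+(-f))\circ(f+\id_{-x})$. Translations are equivalences, so $f$ has a right and a left inverse. Thus $\Map([0],RS^1)\simeq\Map(I,RS^1)$, that is, $S^1\simeq\Map(|K|,S^1)$. This gives the first statement.

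By the Yoneda lemma, a natural transformation from the identity of $\Spaces$ to any functor $\Spaces\to\Spaces$ is determined by its component at the point. So the second statement follows from the connectedness of $|K|$.
\end{proof}

\begin{proof}[Proof of \cref{thm:trichotomy}]
Let $H\colon LK\to K$ be the component of $\Gamma_1$ at $[0]$. Then $He_0\simeq\id_K$, while $He_1$ and $H\circ L(1)$ are constant at $1$. If $m=0$, then $He_0\simeq He_1$ by \cref{lem:connected}, so $K$ is contractible. Assume from now on that $m\ge1$.

\emph{Every object of $K$ is equivalent to $0$ or $1$.} The long edge $I\to[2]$ induces a map $K\to K\vee K$, and collapsing either copy of $K$ is a retraction of it. If the image of an object $x$ comes from the first copy, then collapsing that copy shows $x\simeq0$. If it comes from the second copy, then $x\simeq1$ in the same way.

\emph{The spaces $K(0,0)$ and $K(1,1)$ are contractible.} Let $X=K(1,1)$, and let $u\colon\Sigma X\to K$ be the tautological map. The composite $H\circ Lu$ is constant on $L\{0\}$ and on $L\{1\}$, so it factors through $\Sigma\Omega L(X)$. On homs we obtain a map $v\colon|\Omega L(X)|\to X$. Since $H\circ Lu\circ e_j\simeq He_ju$, the map $ve_0$ is an equivalence and $ve_1$ is nullhomotopic. These two maps are homotopic by \cref{lem:connected}, applied to the cylinder $\Omega L$. So $X$ is contractible. The same argument for the reverse cylinder deals with $K(0,0)$.

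If $K(0,1)$ and $K(1,0)$ are both nonempty, it follows that $K\simeq[0]$. They are not both empty, as $|K|$ is connected. After reversing the cylinder if necessary, we are left with the case $K=\Sigma Z$ for a nonempty space $Z$.

\emph{The space $Z$ is contractible.} The space $|K|$ is the unreduced suspension of $Z$, and $H^1(|K|;\ints)=0$, so $Z$ is connected. By \cref{lem:formula},
\[
|\Omega L[0]|\simeq *\sqcup_Z|W[0]|\sqcup_Z * .
\]
The left side is connected by \cref{lem:connected}, so $|W[0]|$ is connected. Fix $z\in Z$. The maps $\alpha_0(-,z),\alpha_1(-,z)\colon X\to|W(X)|$ are natural in the space $X$, so they are homotopic by the Yoneda lemma. Now take $X=Z$. The functor $H\colon L(\Sigma Z)\to K$ sends the vertex $00$ to $0$ and the other vertices to $1$, and it induces a map $|W(Z)|\to Z$. We have
\[
\alpha_0(x,z)=L(1)(z)\circ e_0(x),\qquad \alpha_1(x,z)=e_1(x)\circ L(0)(z).
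\]
Since $He_0\simeq\id$ and $K(1,1)$ is contractible, $H\alpha_0(-,z)$ is homotopic to $\id_Z$, and $H\alpha_1(-,z)$ is nullhomotopic. So $Z$ is contractible and $K\simeq I$.
\end{proof}

If $L$ is directed of sign $+$, then $W\simeq\Omega L$ in \cref{lem:formula}, and \eqref{eq:general} becomes
\begin{equation}\label{eq:suspension}
L(\Sigma X)\simeq(\Sigma X\vee I)\sqcup_{\Sigma X}\Sigma\Omega L(X)\sqcup_{\Sigma X}(I\vee\Sigma X).
\end{equation}
The maps into the middle term are $\Sigma e_0$ and $\Sigma e_1$. The copies of $\Sigma X$ in the two wedges are the ends $e_0$ and $e_1$ of $L$, and the copies of $I$ are $L\{1\}$ and $L\{0\}$. For sign $-$ the same holds with $e_0$ and $e_1$ interchanged throughout. For the Gray cylinder this formula is known \cite{AM,Loubaton}; what matters here is that it holds for every directed cylinder.

Write $K_k$ for the interval of $\Omega^kL$. Composing the maps $L(D_k)\to\Sigma\Omega L(D_{k-1})\to\dots\to\Sigma^kK_k$ gives the \emph{collapse map}
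\begin{equation}\label{eq:collapse}
\kappa_k\colon L(D_k)\longrightarrow\Sigma^kK_k\simeq L(D_k)\sqcup_{L(\partial D_k)}\partial D_k .
\end{equation}
The equivalence follows by induction, since $L(\Sigma X')\sqcup_{L(\Sigma X)}\Sigma X\simeq\Sigma\bigl(\Omega L(X')\sqcup_{\Omega L(X)}X\bigr)$ for any map $X\to X'$.

\begin{lem}\label{lem:retract}
If $\Omega^jL$ is directed for all $j<k$, then $\kappa_k$ has a section and $\dim L(D_k)\le k+\dim K_k$.
\end{lem}
\begin{proof}
In \eqref{eq:suspension}, the middle term is a section of $L(\Sigma X)\to\Sigma\Omega L(X)$, and the other terms have dimension at most $1+\dim X$. Both claims follow by induction on $k$.
\end{proof}

We call a cylinder $L$ on $\Cat_n$ \emph{fully directed} if $\Omega^kL$ is directed for every $k<n$. We then write $\sigma_k$ for the sign of $\Omega^kL$.

\begin{prop}\label{prop:signs}
Let $\boxtimes$ be a monoidal biclosed structure on $\Cat_n$, $n\ge1$, with $\dim I^{\boxtimes k}\le k$ for all $k$. Put $L=-\boxtimes I$, and let $m\le n$ be maximal such that $\Omega^kL$ is directed for all $k<m$. Then $D_k$ is a retract of $I^{\boxtimes k}$ for $k\le m$, and $L(\Cat_m)\subseteq\Cat_m$. In particular, if \eqref{eq:dim} holds then $L$ is fully directed.
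\end{prop}
\begin{proof}
For $k<m$, \cref{lem:retract} makes $D_{k+1}\simeq\Sigma^kK_k$ a retract of $L(D_k)$. As $I^{\boxtimes k}\simeq L^k[0]$, the first claim follows by induction. The second is trivial if $m=n$, so suppose $m<n$. Then $\Sigma^mK_m$ is a retract of $L(D_m)$, and hence of $I^{\boxtimes(m+1)}$. So $\dim K_m\le1$. By \cref{thm:trichotomy} and the maximality of $m$, we have $K_m\simeq[0]$. \cref{lem:retract} now gives $\dim L(D_k)\le m$ for all $k\le m$, and so $L$ preserves $\Cat_m$. In this case $\dim I^{\boxtimes(m+1)}\le m$, so \eqref{eq:dim} fails.
\end{proof}

\begin{prop}\label{prop:globes}
Let $L,L'$ be fully directed cylinders on $\Cat_n$ with the same signs. Then there is an equivalence $L|\GG_n\simeq L'|\GG_n$ which respects the ends. If $n\ge1$, it also respects the projections to $L[0]\simeq L'[0]$.
\end{prop}
\begin{proof}
For each finite $r\le n$ we construct an equivalence $\varphi_r\colon L|\GG_r\simeq L'|\GG_r$ under $\id\sqcup\id$, such that $\varphi_r$ restricts to $\varphi_{r-1}$ up to homotopy. We use induction on $r$, for all $n,L,L'$ at once.

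For $r=0$ there is a unique bipointed equivalence between the intervals. They are arrows of the same sign if $n\ge1$, and points by \cref{thm:trichotomy} if $n=0$.

Let $r\ge1$. To give a functor $F$ on $\GG_r$ is to give an object $F(D_0)$, a functor $X\mapsto F(\Sigma X)$ on $\GG_{r-1}$, and two natural maps $F(D_0)\to F(\Sigma X)$. For $F=L$, formula \eqref{eq:suspension} constructs these data, together with the ends of $L$, from the sign $\sigma_0$ and the diagram $(\id\sqcup\id\to\Omega L)|\GG_{r-1}$. So the equivalence $\varphi_{r-1}$ for $\Omega L$ and $\Omega L'$ induces an equivalence $\varphi_r$ for $L$ and $L'$. This construction commutes with restriction to fewer globes, and $\varphi_0$ is unique. The compatibility follows.

For $n=\omega$ we assemble the $\varphi_r$, using that $\GG_\omega$ is the sequential colimit of the $\GG_r$. Finally, if $n\ge1$ then $L[0]$ is a poset and every object of $L(D_k)$ lies in one of the ends. This gives the last statement.
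\end{proof}

\section{Rigidity of the Gray Cylinder}\label{sec:rigidity}

In this section we compute natural transformations into the functors $-\otimes Y$, where $Y$ is a truncated strong Steiner $\omega$-category. We state the result first and prove it after two lemmas on chain complexes. Throughout, $1\le n\le\omega$.

\begin{thm}\label{thm:rigid}
Let $B$ be strong Steiner, let $Y=\tau_nB$, and let $f\colon A\to Y$ be a map in $\Cat_n$. Let $L\in\End(\Cat_n)$ have $L[0]=A$, and suppose that $L|\GG_n\simeq(-\otimes A)|\GG_n$ as diagrams over $A$. Regard $L$ and $M=-\otimes Y$ as functors to $(\Cat_n)_{/Y}$. Then the spaces
\[
\Nat_{/Y}(L,M)\qquad\text{and}\qquad\Nat_{/Y}(L|\GG_n,M|\GG_n)
\]
are contractible.
\end{thm}

\begin{rmk}
For strict $\omega$-categories, Loubaton showed that the Gray cylinder is determined by its restriction to globes \cite[Theorem 1.2.3.18]{Loubaton}. The rigidity result of \cite{LR} also reduces to the strict case. For general finite $n$ we cannot argue in this way, since we do not know that $\tau_n(\theta\otimes B)$ is strict. \cref{lem:high} controls the spaces of $n$-cells that we need. Its proof is similar in spirit to Rambau's treatment of the higher Bruhat orders \cite{Rambau}.
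\end{rmk}

In both lemmas, $c\colon D_p\to\theta$ is an active map with $p\ge1$, and $b$ is a $q$-cell of $B$. In the table of $c$, the entry $c_i^-$ is the sum of the $i$-dimensional generators of $\theta$ which are not the target of a generator. Likewise $c_i^+$ is the sum of those which are not the source of a generator. If $\ell=\dim\theta\ge1$, the $\ell$-dimensional generators form disjoint linear strings, in which the target of each is the source of the next. In particular $d$ is injective on $(\lambda\theta)_p$.

\begin{lem}\label{lem:low}
The cell $c\otimes b$ is the only $(p+q)$-cell of $\theta\otimes B$ with its source and target.
\end{lem}
\begin{proof}
Let $z\ge0$ be a chain of degree $p+q$ with $dz=d(c_p\otimes b_q)$. Write $z=z_0+\dots+z_p$ with $z_i\in(\lambda\theta)_i\otimes\lambda B$. The projection to $\lambda B$ kills $c_p\otimes b_q$, so the image $(e\otimes1)z_0$ of $z$ is a cycle. By \cref{lem:steiner}(1), $z_0=0$.

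Suppose that $z_0=\dots=z_{i-1}=0$, where $1\le i\le p$. The component of $dz$ in $(\lambda\theta)_{i-1}\otimes\lambda B$ is then $(d\otimes1)z_i$. If $i<p$ this component vanishes. Applying \cref{lem:steiner}(1) to the coefficient of each basis element of $\lambda B$, we get $z_i=0$. If $i=p$ the component is $dc_p\otimes b_q$, and so $z_p=c_p\otimes b_q$.
\end{proof}

\begin{lem}\label{lem:high}
Let $1\le k\le p+q$. Let $x,y$ be the $(k-1)$-dimensional source and target of $c\otimes b$, and let $\bar x,\bar y$ be their images under the projection $\theta\otimes B\to B$. Then
\[
|(\theta\otimes B)(x,y)|\longrightarrow|B(\bar x,\bar y)|
\]
is an equivalence.
\end{lem}
\begin{proof}
We use induction on the number of generators of $\theta$, the case $\theta=[0]$ being trivial. Otherwise, choose a generator $g\colon s\to t$ of top dimension which is last in its string. Deleting $g$ and $t$ gives an inclusion $i\colon\theta'\to\theta$ in $\Theta$. It has a retraction $\pi$, given on chains by $\pi g=0$ and $\pi t=s$, and $\pi c$ is the total composite of $\theta'$. It suffices to show that $\pi\otimes B$ induces an equivalence between the corresponding spaces for $\theta$ and $\theta'$.

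Define $h$ on $\lambda\theta$ by $ht=g$, and $h=0$ on the other basis elements. Then
\[
dh+hd=1-i\pi,\qquad\pi h=0.
\]
Tensoring with the identity of $\lambda B$ preserves these equations, and we keep the names $i,\pi,h$. Put $w=(c\otimes b)_{k-1}^+-(c\otimes b)_{k-1}^-$, so that $dw=0$. Since $t$ is a target, it occurs in no $c_j^-$. By \eqref{eq:table}, $h$ therefore kills $(c\otimes b)^-_{k-1}$, and so
\[
hw\ge0 .
\]

Define an augmented directed complex $Q$ by
\[
Q_0=\{(z,a)\in\lambda(\theta\otimes B)_k\oplus\ints: dz=aw\},\qquad Q_j=\lambda(\theta\otimes B)_{k+j}\quad(j\ge1).
\]
The differential $Q_1\to Q_0$ is $z\mapsto(dz,0)$, the augmentation is $(z,a)\mapsto a$, and $(z,a)\ge0$ means that $z\ge0$ and $a\ge0$. Comparing tables gives $\nu Q=(\theta\otimes B)(x,y)$. Define $Q'$ in the same way from $\theta'$ and $\pi w$. We have a map $\pi\colon Q\to Q'$.

Define $\varphi\colon Q'\to Q$ to be $i$ in positive degrees, and $\varphi(z,a)=(iz+a\,hw,\,a)$ in degree $0$. This lies in $Q_0$ because $dhw=w-i\pi w$, and it preserves positivity because $hw\ge0$. Clearly $\pi\varphi=1$. Define $H\colon Q_j\to Q_{j+1}$ to be $h$ for $j\ge1$, and $H(z,a)=hz$ for $j=0$. Then $H$ preserves positivity and $dH+Hd=1-\varphi\pi$. In degree $0$, this equation reads
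\[
(dhz,0)=(z-i\pi z-a\,hw,\,0).
\]
Thus $H$ gives a map of augmented directed complexes $\lambda I\otimes Q\to Q$ with ends $\varphi\pi$ and $1$.

Each map $\zeta\to\nu Q$ with $\zeta\in\Theta$ now yields $\lambda I\otimes\lambda\zeta\to\lambda I\otimes Q\to Q$, and hence a map $I\otimes\zeta\to\nu Q$, naturally in $\zeta$. Taking the colimit gives a map $I\otimes\nu Q\to\nu Q$ in $\Cat_\omega$. Since $\tau_0$ is monoidal and $|I|$ is contractible, its two ends induce homotopic self-maps of $|\nu Q|$. So $|\nu\pi|$ and $|\nu\varphi|$ are inverse equivalences.
\end{proof}

\begin{proof}[Proof of \cref{thm:rigid}]
All maps, products and natural transformations in this proof are taken over $Y$.

\emph{Step 1.} Let $c\colon D_p\to\theta$ be an active map in $\Theta_n$ with $p\ge1$. For $f'\colon A'\to Y$, let $S(A')$ be the fibre of
\[
\Map(D_p\otimes A',\theta\otimes Y)\longrightarrow\Map(\partial D_p\otimes A',\theta\otimes Y)
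\]
over the restriction of $c\otimes f'$. We claim that $S(A')$ is contractible.

The functor $S$ takes colimits to limits, so we may assume that $A'=D_q$ with $q\le n$. By \cref{lem:steiner}(2), $f'$ comes from a $q$-cell $b$ of $B$. By induction on $q$ we may assume that $S(\partial D_q)$ is contractible. \cref{thm:campion}(2) then identifies $S(D_q)$ with a fibre of the map
\[
\left\{\begin{array}{c}(p+q)\text{-cells of }\tau_n(\theta\otimes B)\\ \text{with the boundary of }c\otimes b\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}(p+q)\text{-cells of }\tau_nB\\ \text{with the projected boundary}\end{array}\right\}.
\]
If $p+q<n$, both spaces are points, by \cref{lem:steiner}(2) and by \cref{lem:low} for $\theta$ and for $[0]$. If $p+q\ge n$, each of them is a space of extensions along $\partial D_{p+q-n}\to D_{p+q-n}$ in an $n$-fold hom. The map between these $n$-fold homs is an equivalence, by \cref{lem:steiner}(2) and \cref{lem:high} with $k=n$. In both cases the displayed map is an equivalence, which proves the claim.

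\emph{Step 2.} Since $L$ is cocontinuous, we may restrict $L$ and $M$ to $\Theta_n$. Restricting further to the subcategory of inert maps is a conservative functor which preserves limits. It has a right adjoint, given by right Kan extension. Let $R$ be the resulting monad on functors $\Theta_n\to(\Cat_n)_{/Y}$. By the factorization in (C5),
\[
(RN)(\theta)=\prod_{\theta\to\theta'\text{ active}}N(\theta').
\]
The coaugmented cosimplicial object $M\to R^{\bullet+1}M$ splits after restriction to the inert maps, so it is a limit diagram. Also, by (C5), the restriction of $L$ to the inert maps is left Kan extended from $\GG_n$. Hence $\Nat(L,M)$ is the totalization of a cosimplicial space with terms
\[
\Nat(L,R^{k+1}M)\simeq\Nat(L|\GG_n,R^kM|\GG_n),\qquad k\ge0 .
\]
It suffices to show that each term is contractible. The term with $k=0$ is the second space in the theorem.

\emph{Step 3.} Each term depends only on $L|\GG_n$, so we may now take $L=-\otimes A$. Put $N=R^kM$ and $T_p=\Nat(L|\GG_p,N|\GG_p)$. The transformation $-\otimes f\colon L\to M$, followed by the unit $M\to N$, gives a base point in each $T_p$. The only active map out of $D_0$ is the identity, so $N(D_0)=Y$ and $T_0$ is contractible.

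Let $p\ge1$. The category $\GG_n$ is direct, and the latching object of $L$ at $D_p$ is $\partial D_p\otimes A$. So $T_p\to T_{p-1}$ is a base change of
\[
\Map(D_p\otimes A,N(D_p))\longrightarrow\Map(\partial D_p\otimes A,N(D_p)).
\]
Now $N(D_p)$ is the product of the objects $\theta_k\otimes Y$, over all strings $D_p=\theta_0\to\dots\to\theta_k$ of active maps. The corresponding component of the base point is $c\otimes f$, where $c$ is the composite of the string. By Step 1, the fibre of $T_p\to T_{p-1}$ over the base point is contractible. By induction every $T_p$ is contractible, and so is their limit if $n=\omega$.
\end{proof}

\begin{cor}\label{cor:ff}
For $A\in\Cat_n$ and $Y\in\square_n$, evaluation at $[0]$ is an equivalence $\Nat(-\otimes A,-\otimes Y)\to\Map(A,Y)$.
\end{cor}
\begin{proof}
Since $[0]$ is terminal, $\Map(A,Y)$ is the space of transformations from $-\otimes A$ to the constant functor at $Y$. So the fibres of evaluation are the spaces $\Nat_{/Y}(-\otimes A,-\otimes Y)$ of \cref{thm:rigid}.
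\end{proof}

\section{Uniqueness of the Gray Tensor Product}\label{sec:unique}

We now put the last two sections together to prove the main theorem, and then record some consequences.

\begin{thm}\label{thm:main}
Let $1\le n\le\omega$, and let $\boxtimes$ be a monoidal biclosed structure on $\Cat_n$ such that $\dim I^{\boxtimes k}=k$ for every integer $1\le k\le n$. Then there is a unique set $J$ of integers $j$, with $2\le j\le n$, for which the duality $(-)^J$ underlies a monoidal equivalence
\[
(\Cat_n,\boxtimes)\longrightarrow(\Cat_n,\otimes).
\]
The space of such monoidal structures on the functor $(-)^J$ is contractible.
\end{thm}
\begin{proof}
\emph{The choice of $J$.} Both $\boxtimes$ and $\otimes$ satisfy \eqref{eq:dim}. By \cref{prop:signs}, the cylinders $L=-\boxtimes I$ and $G=-\otimes I$ are fully directed, and both have $\sigma_0=+$. By \eqref{eq:collapse}, the sign $\sigma_k$ of $L$ records whether $e_0$ is the source or the target of the top cell of
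\[
L(D_k)\sqcup_{L(\partial D_k)}\partial D_k\simeq D_{k+1}.
\]
If $1\notin J$, transporting $\boxtimes$ along $(-)^J$ replaces $L$ by $X\mapsto L(X^J)^J$, with the same labelling of the ends. This changes $\sigma_k$ exactly when $k+1\in J$. So exactly one such $J$ makes the signs agree with those of $G$, and no other $J$ can satisfy the theorem. After transporting along this duality, we may assume that $L$ and $G$ have the same signs. We must show that the identity functor $(\Cat_n,\boxtimes)\to(\Cat_n,\otimes)$ has a contractible space of monoidal structures.

\emph{The cylinders agree.} \cref{prop:globes} gives an equivalence $L|\GG_n\simeq G|\GG_n$ over $I$. Apply \cref{thm:rigid} with $f=\id_I$. It shows that there is a transformation $L\to G$ over $I$, and that its restriction to $\GG_n$ is homotopic to this equivalence. By (C3), $L\simeq G$. In particular $I^{\boxtimes k}\simeq G^k[0]$, so $\square_n$ is a monoidal subcategory of $\Cat_n$ for both structures.

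\emph{The monoidal categories of cubes agree.} Let $\calL\subseteq\End(\Cat_n)$ be the full subcategory of functors equivalent to some $G^k$, $k\ge0$. It is monoidal under reversed composition. The two actions of $\Cat_n$ on itself restrict to monoidal functors
\[
(\square_n,\boxtimes)\xrightarrow{\ Y\mapsto-\boxtimes Y\ }\calL\xleftarrow{\ Y\mapsto-\otimes Y\ }(\square_n,\otimes).
\]
Both are sections of evaluation at $[0]$, which is an equivalence $\calL\to\square_n$ by \cref{cor:ff}. So both are monoidal equivalences, and together they make the identity of $\square_n$ monoidal.

\emph{The monoidal structures agree.} Here we argue as in \cite{CM}. Give $\Psh(\square_n)$ the Day convolution of the common monoidal structure on $\square_n$. By \cite[Proposition 4.8.1.10]{HA}, the cocontinuous extension $\Psh(\square_n)\to\Cat_n$ of the inclusion is monoidal both for $\boxtimes$ and for $\otimes$. It is a localization by \cref{thm:campion}(3). Thus $(\Cat_n,\boxtimes)$ and $(\Cat_n,\otimes)$ are monoidal localizations of one monoidal $\infty$-category at the same class of maps. By \cite[Proposition 4.1.7.4]{HA}, the identity functor underlies a monoidal equivalence between them.

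\emph{Contractibility.} We may now assume that $\boxtimes=\otimes$. Let $\mu_r\colon(\Cat_n)^r\to\Cat_n$ be the $r$-fold tensor product. For $r\ge1$, density shows that $\Nat(\mu_r,\mu_r)$ is unchanged if we restrict any of the variables to $\square_n$. Restrict all but the first. Then $\mu_r$ corresponds to the composite of $\mu_{r-1}\colon(\square_n)^{r-1}\to\square_n$ with the equivalence $\square_n\to\calL$. Hence
\[
\Nat(\mu_r,\mu_r)\simeq\Nat(\mu_{r-1},\mu_{r-1})\simeq\dots\simeq\Map([0],[0])\simeq * .
\]
Let $T$ be the free monoid monad on large $\infty$-categories. By the bar resolution, the space of monoidal endofunctors of $\Cat_n$ is the totalization of a cosimplicial space with terms $\Map(T^k\Cat_n,\Cat_n)$. Those whose underlying functor is equivalent to the identity form the totalization of the components of the multiplication maps $T^k\Cat_n\to\Cat_n$. Each $T^k\Cat_n$ is a coproduct of powers $(\Cat_n)^r$, on which the multiplication is $\mu_r$. So all these components are contractible, and hence so is their totalization. The space of monoidal structures on the identity is the fibre of the projection from this totalization to its term of degree $0$. It is therefore contractible.
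\end{proof}

\begin{cor}
The space of monoidal biclosed structures on $\Cat_n$ satisfying \eqref{eq:dim} is discrete, and the dualities $(-)^J$ with $1\notin J$ act on it freely and transitively.
\end{cor}
\begin{proof}
A path in this space is a monoidal structure on the identity functor, and dualities preserve \eqref{eq:dim}. So this restates \cref{thm:main}.
\end{proof}

\begin{rmk}
For finite $n$, Barwick and Schommer-Pries \cite{BSP} showed that the space of theories of $(\infty,n)$-categories is $B(\ints/2)^n$, the loops being the dualities. It follows that the space of such theories equipped with a monoidal biclosed structure satisfying \eqref{eq:dim} is $B(\ints/2)$.
\end{rmk}

\begin{rmk}
Condition \eqref{eq:dim} can be checked without computing $I^{\boxtimes k}$. The upper bound holds if $I^{\boxtimes k}$ is a colimit of objects of dimension at most $k$. For the lower bound, it is enough to give one nonconstant functor from $I^{\boxtimes k}$ to $B^k\nats$, the $k$-fold delooping of the additive monoid $\nats$.
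\end{rmk}

\begin{cor}\label{cor:partial}
Let $\boxtimes$ be a monoidal biclosed structure on $\Cat_n$, $n\ge1$, with $\dim I^{\boxtimes k}\le k$ for all $k$, and let $m=\sup_k\dim I^{\boxtimes k}$. Then $\Cat_m$ is closed under $\boxtimes$, and the restriction of $\boxtimes$ to $\Cat_m$ is the Gray tensor product of $(\infty,m)$-categories, up to a duality.
\end{cor}
\begin{proof}
Take $m$ to be the number in \cref{prop:signs}. That proposition shows that $\dim I^{\boxtimes k}=k$ for $k\le m$ and that $\dim I^{\boxtimes k}\le m$ for all $k$. So $m$ is the stated supremum. For $k\le m$, the functor $-\boxtimes D_k$ is a retract of $L^k$, so it preserves $\Cat_m$. By (C3), $\Cat_m$ is closed under $\boxtimes$. Now apply \cref{thm:main} to $\Cat_m$.
\end{proof}

\section{Other Tensor Products}\label{sec:others}

Finally we show that uniqueness fails when dimension is only subadditive. The new structures are obtained from $\otimes$ by inverting the cells $a\otimes b$ in chosen bidegrees. The model for this is the pseudo Gray tensor product (see \cite{CKM}), where all bidegrees $(p,q)$ with $p,q\ge1$ are chosen.

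A \emph{cocycle} is a function $\epsilon\colon\nats\times\nats\to\{0,1\}$ such that
\[
\epsilon(p,0)=\epsilon(0,q)=1,\qquad\epsilon(p,q)\,\epsilon(p+q,r)=\epsilon(q,r)\,\epsilon(p,q+r).
\]
Equivalently, $x_px_q=\epsilon(p,q)x_{p+q}$ defines an associative ring with basis $(x_p)$ and unit $x_0$. For $\bp=(p_1,\dots,p_r)$, we define $\epsilon(\bp)$ by $x_{p_1}\cdots x_{p_r}=\epsilon(\bp)\,x_{p_1+\dots+p_r}$.

\begin{thm}\label{thm:others}
Let $1\le n\le\omega$. For each cocycle $\epsilon$ there is a monoidal biclosed structure $\otimes_\epsilon$ on $\Cat_n$ with the following property: for $p+q\le n$ we have $\dim(D_p\otimes_\epsilon D_q)\le p+q$, with equality if and only if $\epsilon(p,q)=1$. Cocycles which differ in this range give inequivalent monoidal $\infty$-categories. In particular, $\Cat_\omega$ underlies continuum many pairwise inequivalent monoidal biclosed $\infty$-categories.
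\end{thm}

Let $\bp=(p_1,\dots,p_r)$ have positive sum. We call a map $f\colon A_1\otimes\dots\otimes A_r\to C$ in $\Cat_\omega$ \emph{$\bp$-thin} if $f(a_1\otimes\dots\otimes a_r)$ is invertible whenever each $a_i$ is a $p_i$-cell of $A_i$. This property is stable under precomposition in each variable and under postcomposition.

\begin{lem}\label{lem:thin}
Let $f\colon A_1\otimes\dots\otimes A_r\to C$ be a map.
\begin{enumerate}
\item If the $A_i$ are strong Steiner, then $f$ is $\bp$-thin if and only if it inverts the atoms of multidegree $\bp$.
\item If $A_i$ is the colimit of a diagram, then $f$ is $\bp$-thin if and only if its restriction to each term is.
\item Group the factors into consecutive blocks. Regarded as a map out of the tensor product of the blocks, $f$ is $\mathbf m$-thin if and only if it is $\bp$-thin for every $\bp$ whose block sums are $\mathbf m$.
\end{enumerate}
\end{lem}
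\begin{proof}
(1) Put $k=\sum p_i$. The $k$-cell $a_1\otimes\dots\otimes a_r$ is a composite of lower-dimensional cells and of the $k$-dimensional atoms occurring in its top chain. Those atoms have multidegree $\bp$.

(2) Fixing cells in the other variables, we may assume that $A_j=D_{p_j}$ for $j\ne i$. Let $E\in\Cat_\omega$ represent the functor $X\mapsto\Map(A_1\otimes\dots\otimes X\otimes\dots\otimes A_r,C)$. The $\bp$-thin maps form a subpresheaf $E'\subseteq E$ on $\Theta$. By (1), a map $\theta\to E$ lies in $E'$ as soon as its restriction to each generator does. So $E'$ satisfies the Segal conditions. It is complete, because an invertible cell of $E'$ is invertible in $E$, and hence equivalent to the identity on its source. Thus $E'\to E$ is a monomorphism in $\Cat_\omega$. A map $X\to E$ corresponds to a $\bp$-thin map exactly when it factors through $E'$, and this can be tested on the terms of a colimit.

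(3) By (2) we may assume that all the $A_i$ are globes. Then by (1) both conditions concern the same set of atoms.
\end{proof}

\begin{lem}\label{lem:invert}
Let $m\ge1$. A map $f\colon A\otimes D_m\otimes B\to C$ factors through the epimorphism to $A\otimes D_{m-1}\otimes B$ if and only if it is $(p,m,q)$-thin for all $p$ and $q$.
\end{lem}
\begin{proof}
The condition is necessary by \cref{lem:thin}(1) and (2), since $D_{m-1}$ has no atom of dimension $m$. For the converse we use the collapse maps $\kappa_k\colon D_k\otimes I\to D_{k+1}$ of the Gray cylinder. They have sections by \cref{lem:retract}.

First let $B=[0]$ and $m=1$. Both conditions can be tested on the terms of a colimit in $A$, so we may take $A=D_k$ and use induction on $k$. Then $f$ restricted to $\partial D_k\otimes I$ factors through $\partial D_k$. By \eqref{eq:collapse}, $f\simeq f'\kappa_k$ for a $(k+1)$-cell $f'$ of $C$. Since $f$ inverts the top atom, it inverts all $(k+1)$-cells, including the section of $\kappa_k$. So $f'$ is invertible, and $f$ factors through $D_k$.

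Next let $B=[0]$ and let $m$ be arbitrary. Consider
\[
g=f\circ(A\otimes\kappa_{m-1})\colon A\otimes D_{m-1}\otimes I\longrightarrow C .
\]
This map is $(p,j,1)$-thin for all $p$ and $j$. For $j=m-1$ this follows from the hypothesis. For $j<m-1$ it holds because $g$ restricted to $A\otimes\partial D_{m-1}\otimes I$ factors through $A\otimes\partial D_{m-1}$. For $j\ge m$ it is automatic. By \cref{lem:thin}(3) and the first case, $g$ factors through $A\otimes D_{m-1}$. Let $E$ represent $X\mapsto\Map(A\otimes X,C)$. Using the section of $\kappa_{m-1}$, we see that the $m$-cell of $E$ corresponding to $f$ is the image of an $m$-cell of $D_{m-1}$. So it is invertible, as required.

The reversed Gray tensor product also satisfies \eqref{eq:dim}, so the same argument handles the case $A=[0]$. In general, let $E$ represent $X\mapsto\Map(X\otimes B,C)$, and regard $f$ as a map $A\otimes D_m\to E$. By the case $A=[0]$, this map inverts $a\otimes x$ for every cell $a$ of $A$ and every $m$-cell $x$ of $D_m$. By the case $B=[0]$, it factors through $A\otimes D_{m-1}$.
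\end{proof}

\begin{proof}[Proof of \cref{thm:others}]
Let $A_1,\dots,A_r,C\in\Cat_n$. The space of maps $A_1\otimes\dots\otimes A_r\to C$ is the same whether the tensor product is formed in $\Cat_n$ or in $\Cat_\omega$, so the two lemmas apply. Call such a map an \emph{$\epsilon$-map} if it is $\bp$-thin whenever $\epsilon(\bp)=0$. For $r\le1$ this is no condition. There is a universal $\epsilon$-map out of $A_1\otimes\dots\otimes A_r$. It is the epimorphism obtained by pushing out along a degeneracy $D_m\to D_{m-1}$ for each cell which is to be inverted.

Consider blocks $P_i=A_{i1}\otimes\dots\otimes A_{ir_i}$ for $1\le i\le r$, with universal $\epsilon$-maps $P_i\to\bar P_i$. We claim that a map $f\colon P_1\otimes\dots\otimes P_r\to C$ is an $\epsilon$-map in the variables $A_{ij}$ if and only if it factors through an $\epsilon$-map $\bar P_1\otimes\dots\otimes\bar P_r\to C$.

For a multidegree $\bp=(p_{ij})$, write $\bp_i$ for its $i$-th block and $\mathbf m$ for the sequence of block sums. By \cref{lem:thin}(2), thinness in a variable $\bar P_i$ can be tested on $P_i$, since every term of the pushout defining $\bar P_i$ maps to it through $P_i$. We may therefore factor $f$ through the $\bar P_i$ one at a time. By \cref{lem:invert} and \cref{lem:thin}(3), the $i$-th step is possible exactly when $f$ is $\bp$-thin for all $\bp$ with $\epsilon(\bp_i)=0$. By \cref{lem:thin}(3), the resulting map is an $\epsilon$-map exactly when $f$ is $\bp$-thin for all $\bp$ with $\epsilon(\mathbf m)=0$. The claim follows, because associativity of the ring gives
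\[
\epsilon(\bp)=\epsilon(\mathbf m)\prod_i\epsilon(\bp_i).
\]

The claim shows that $\epsilon$-maps are closed under substitution. They therefore form a suboperad of the planar $\infty$-operad underlying $(\Cat_n,\otimes)$, with the same underlying $\infty$-category. The universal $\epsilon$-maps make its structure map a locally cocartesian fibration. The claim also shows that they are closed under substitution, so the fibration is cocartesian \cite[Proposition 2.4.2.8]{HTT}. This gives a monoidal structure $\otimes_\epsilon$ on $\Cat_n$. By \cref{lem:thin}(2), the space of $\epsilon$-maps takes colimits in each variable to limits, so $\otimes_\epsilon$ is biclosed.

Let $1\le p+q\le n$. Inverting cells does not raise dimension, so $\dim(D_p\otimes_\epsilon D_q)\le p+q$. If $\epsilon(p,q)=0$, the top atom is inverted, and \cref{thm:campion}(2) shows that the dimension is smaller. If $\epsilon(p,q)=1$, consider the functor $D_p\otimes D_q\to B^{p+q}\nats$ which sends the top atom to $1$ and the other atoms to identities. It is an $\epsilon$-map by \cref{lem:thin}(1), so the dimension is $p+q$.

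To distinguish these structures, we check that every autoequivalence of $\Cat_n$ fixes each globe. Say that a family of maps into $X$ \emph{covers} $X$ if it factors through no proper subobject. Every cover of $D_k$ contains a split epimorphism, since some member does not factor through $\partial D_k$ and so hits the top cell. Conversely, any $X$ is covered by its cells. So if every cover of $X$ contains a split epimorphism, then $X$ is a retract of a globe, and hence a globe. Among the globes, $D_k$ is the one with $k+1$ retracts up to equivalence. Autoequivalences therefore fix the globes, and by (C3) they preserve dimension. Thus the numbers $\dim(D_p\otimes_\epsilon D_q)$ are invariants of the monoidal $\infty$-category $(\Cat_n,\otimes_\epsilon)$.

Lastly, let $S$ be any set of pairs of odd numbers. Put $\epsilon(p,q)=1$ if $pq=0$ or $(p,q)\in S$, and $\epsilon(p,q)=0$ otherwise. For positive $p,q,r$ both sides of the cocycle identity vanish, since a sum of two odd numbers is even. So $\epsilon$ is a cocycle, and there are continuum many choices of $S$.
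\end{proof}

\begin{rmk}
The range of $k$ in \eqref{eq:dim} cannot be shortened. Given $1\le m<n$, let $\epsilon(p,q)=1$ exactly when $pq=0$ or $p+q\le m$. This is a cocycle, and the $k$-th $\otimes_\epsilon$-power of $I$ is the Gray cube for $k\le m$. But $\dim(D_m\otimes_\epsilon I)\le m$, so $\otimes_\epsilon$ is not equivalent to the Gray tensor product.
\end{rmk}

\end{document}
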